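\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Loss}{\mathrm{Loss}}
\newcommand{\Sus}{\mathrm{Sus}}
\newcommand{\Sur}{\mathrm{Sur}}

\title{PLOT TWIST! Maximizing Suspense and Surprise Together}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spectators value both suspense, the belief change they expect from the next round, and surprise, the change that actually occurs. Ely, Frankel and Kamenica optimized the two separately and found opposite answers: suspense calls for rare reversals, and surprise for constant small moves. We solve the two-player problem for an audience that values both. For every weighting, every prior and every number of rounds $n$, we give an explicit competition whose expected utility, of order $\sqrt n$, is within an additive constant of the optimum over all competitions. While the game is close, it uses only small, even-odds moves. Once the leader's winning probability passes a threshold, the trailing player also gets a long shot at a bonus that exactly swaps the two players' positions. This form is necessary: the belief curves of all asymptotically optimal competitions converge to the same jump-diffusion. As a consequence, we determine the whole asymptotic frontier between suspense and surprise. The solution extends to all concave power utilities and, to leading order, to all concave utilities that vary regularly at zero with index in $(0,1)$.
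\end{abstract}

\section{Introduction}

A good match holds its audience in two ways. Before a round, the audience knows that much may be about to change. After the round, it sees that much has changed. Ely, Frankel and Kamenica~\cite{efk} call the first feeling \emph{suspense} and the second \emph{surprise}, and they measure both through the audience's belief about the eventual winner. Studies of tennis and soccer broadcasts find that viewers respond to both~\cite{tennis,soccer}.

Organizers try to produce these feelings with special rules, such as a final round worth extra points or a rare item that can turn the game around. Huang, Kong, Liu, Schoenebeck and Xu~\cite{bonus} compute the final-round bonus that maximizes surprise. Their motivating question is broader: how should a competition select its winner so as to entertain the audience most? Among the directions they leave open are bonuses that depend on earlier results and audiences that care more about some rounds than others.

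\paragraph{Key Question}
Among \emph{all} $n$-round competitions between two players, which is best for an audience that values both suspense and surprise? We let the designer choose the odds in each round, what the round is worth, and how both depend on the history. Ely et al.\ discuss the tension between the two goals but characterize the optimum only for one goal at a time. To our knowledge the joint problem has remained open.

\paragraph{Types of Audiences}
Let the audience put weight $a$ on suspense and $b=1-a$ on surprise. If $a=1$, the best competition raises the leader's winning probability steadily and interrupts this only by rare \emph{plot twists}, in which the players exchange positions~\cite{efk}. It produces almost no surprise. If $a=0$, a handicapped majority of fair coins is asymptotically best~\cite{mz}. It has no plot twists and gives up about a fifth of the possible suspense at an even prior. We treat every $0<a<1$; see Table~\ref{tab}.

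\paragraph{Techniques}
We construct a value function that is concave in the \emph{square} of the lead. This property reduces the choice among all jumps to a single candidate, the swap, and turns a nonlocal Bellman equation into an ordinary differential equation. We then write the utility of an arbitrary round as a drop in potential, minus two nonnegative losses, plus a remainder whose total is controlled by entropy. This one identity yields the upper bound, the matching rule, and uniqueness.

\begin{table}[ht]\centering
\begin{tabular}{lccc}\toprule
 & Suspense only~\cite{efk} & Surprise only~\cite{mz} & Both (this paper)\\\midrule
Optimal utility & $\sqrt{np(1-p)}$ & $\sim\sqrt n\,\varphi(\Phi^{-1}(p))$ & $\sqrt n\,W(p-\frac12)+O(1)$\\
Small random moves & no & yes & yes\\
Plot twists & at every lead & no & only beyond a threshold\\\bottomrule
\end{tabular}
\caption{\textbf{Optimal competitions} for the baseline utility. Here $p$ is the initial belief, $\varphi$ and $\Phi$ are the standard normal density and distribution function, and $W$ is given in Theorem~\ref{thm:finite}.}\label{tab}
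\end{table}

\subsection{Results}

Theorem~\ref{thm:finite} determines the optimal utility for every finite $n$ up to a constant that depends on neither $n$ nor the prior, and gives a rule that attains it. Theorem~\ref{thm:limit} shows that all asymptotically optimal competitions have the same limit and identifies the frontier. Three insights follow.

\paragraph{Insight 1. A game changer should be available only when the game is lopsided.}
There is a threshold on the leader's winning probability, and it does not depend on the number of rounds left. Below it, the game should move only by small even-odds steps. Above it, small steps continue and plot twists become possible. For the baseline utility the threshold tends to $\frac12$ as $a\to1$ and to $1$ as $a\to0$.

\paragraph{Insight 2. The right bonus is twice the deficit.}
A plot twist should take a player from winning probability $B$ to exactly $1-B$. It should neither merely level the game nor decide it, whatever the weights and the curvature of the utility.

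\paragraph{Insight 3. Plot twists are rare but indispensable.}
The expected number of twists in the limit is finite. Yet any format in which every outcome of every round has probability bounded away from zero loses a constant fraction of the optimum.

\subsection{Related Work}

The objective, the solution for suspense alone, and the term ``plot twist'' are from~\cite{efk}. As observed there, surprise alone is the maximal variation problem of Mertens and Zamir~\cite{mz}. De Meyer~\cite{demeyer} shows that a broad class of variation objectives leads to one continuous limit process, and Gensbittel~\cite{gensbittel} treats several dimensions. Their objectives are Lipschitz in $L^r$ for some $r<2$. Suspense is the $L^2$ norm, which lies outside this class, and our limit is discontinuous.

Another line of work optimizes over \emph{continuous} win probabilities. It includes the solutions of Aldous's ``most exciting game'' problem~\cite{bb,ghpr}. Closest to us, Backhoff-Veraguas and Zhang~\cite{bz} optimize a power of the volatility. The equation we use while the game is close is the equation of their continuous problem. The threshold, the regime beyond it, and the finite-$n$ bounds over all martingales are new. Verification by a potential function is a classical method. Plot twists also arise, for incentive reasons, in dynamic persuasion~\cite{ksz}.

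On the design side, \cite{bonus} tunes the final round, and~\cite{snitch} tunes the reward of a game changer in a game of random length. Both optimize one parameter of a fixed format for surprise alone. The case study~\cite{schedule} finds that late surprise matters most to viewers, which motivates the time weights in Corollary~\ref{cor:ext}.

\section{Problem Statement}

Alice and Bob play $n$ rounds. A \emph{competition} consists of a filtration $(\F_i)_{i=0}^n$, with $\F_0$ trivial, and an $\F_n$-measurable outcome $O\in\{0,1\}$, where $O=1$ means that Alice wins. We make no other assumption. In particular, the definition covers all point systems and all priors over the players' abilities in~\cite{bonus}.

\subsection{Optimization Goal}

\paragraph{Belief Curve}
The audience's belief $B_i=\Pr[O=1\mid\F_i]$ is a martingale with $B_0=p$. We work with the \emph{lead} $X_i=B_i-\frac12$, its increments $\Delta_i=X_i-X_{i-1}$, and the remaining variance $\delta(x)=\frac14-x^2$. Orthogonality of increments gives
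\begin{equation}\label{eq:budget}
\sum_i\E\Delta_i^2=\delta(X_0)\le\tfrac14 .
\end{equation}

\begin{definition}[Suspense and Surprise~\cite{efk}]
The suspense of round $i$ is $\Sigma_i=\sqrt{\E[\Delta_i^2\mid\F_{i-1}]}$. Its surprise is $|\Delta_i|$.
\end{definition}

\subsection{Model of Audience Preferences}

Fix $q\in(0,2)$ and $a,b>0$ with $a+b=1$. We maximize
\[
U=a\,\Sus+b\,\Sur,\qquad \Sus=\sum_i\E\Sigma_i^q,\qquad \Sur=\sum_i\E|\Delta_i|^q,
\]
over competitions with given $n$ and $p$. The \emph{baseline} is $q=1$. It is the main specification of~\cite{efk}, up to a constant factor, and then $\Sur$ is the objective of~\cite{bonus}. We write
\[
\theta=1-\tfrac q2,\qquad \bar q=\min(q,1),\qquad \varepsilon_n=n^{1-\bar q}.
\]
Thus $\varepsilon_n=1$ when $q\ge1$, and $\varepsilon_n=o(n^\theta)$ always. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ and $\asymp$ depend only on $a$ and $q$.

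\subsection{Method Overview}

\paragraph{Technical Challenge}
Each round offers an arbitrary distribution for the next belief. A jump of probability about $1/n$ creates as much suspense as an ordinary round but negligible surprise. Such jumps cannot be discarded, so a diffusion approximation gives the wrong answer. The value function is also singular near $X=\pm\frac12$, which is where every game ends.

\begin{description}
\item[Step 1 (Main Technical Lemma)] We construct a potential $W$ and target levels $s,\sigma$. With $m$ rounds left, a round should have suspense $s/\sqrt m$ and small moves of size $\sigma/\sqrt m$. We compute exactly what is lost by missing the targets.
\item[Step 2 (Finite Case)] We sum over rounds and give a rule whose total loss is bounded.
\item[Step 3 (Asymptotic Case)] We show that a small total loss determines the limiting belief curve.
\end{description}

\section{Main Technical Lemma}

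We first describe the potential. Appendix~\ref{app} constructs it from two explicit initial value problems and one rescaling.

\begin{lemma}[Profile]\label{lem:profile}
There are $x_*\in(0,\frac12)$ and even continuous functions $W,s,\sigma$ on $[-\frac12,\frac12]$, positive in the interior, with the following properties in the interior. The function $W$ is $C^2$. Put $A=-W''$ and $K(x)=-W'(x)/x$, with $K(0)=A(0)$.
\begin{enumerate}
\item[(P1)] $W=as^q+b\sigma^q$ and $A=q(as^{q-2}+b\sigma^{q-2})$.
\item[(P2)] If $|x|<x_*$, then $\sigma=s$ and $qas^{q-2}<K$. If $|x|>x_*$, then $\sigma<s$ and $qas^{q-2}=K$.
\item[(P3)] $K$ is strictly increasing on $[0,\frac12)$.
\item[(P4)] $s\asymp\delta^{1/2}$ and $\sigma\asymp\delta^{1/2+1/(2-q)}$. Both are locally Lipschitz, and $|s'|/s+|\sigma'|/\sigma\le C/\delta$ almost everywhere.
\end{enumerate}
\end{lemma}

In particular $W(\pm\frac12)=0$, $\sigma\le C\delta$, and $\sigma^{q-2}\delta^2\le C$.

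For $|x|<\frac12$ and $|x+\Delta|\le\frac12$, define $\psi=\psi(x,\Delta)\ge0$ by
\begin{equation}\label{eq:psi}
W(x)+W'(x)\Delta-W(x+\Delta)=\tfrac q2\left(as^{q-2}\Delta^2+b\sigma^{q-2}\psi^2\right),
\end{equation}
where $s,\sigma$, and below $\delta$, are evaluated at $x$. The next claim says that $\psi$ measures small moves and ignores swaps. Put
\[
R=|\Delta|^q-\psi^q,\qquad \chi=\frac{\Delta^2}{\delta+|\Delta|}.
\]

\begin{claim}\label{cla:psi}\leavevmode
\begin{enumerate}
\item[(i)] $\psi$ is well defined and continuous. It vanishes exactly when $\Delta=0$, or when $|x|\ge x_*$ and $\Delta=-2x$.
\item[(ii)] If $|\Delta|\le\delta/2$, then $\big|\psi-|\Delta|\big|\le C\Delta^2/\delta$ and $|R|\le C\chi^{\bar q}$.
\item[(iii)] For every $\Delta$, we have $R\le C\chi^{\bar q}$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) Write $W(x)=G(x^2)$. Then $G'(x^2)=-K(x)/2$, so $G$ is strictly concave by (P3). Hence
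\[
W(x+\Delta)\le W(x)-\tfrac K2(2x\Delta+\Delta^2)=W(x)+W'(x)\Delta-\tfrac K2\Delta^2,
\]
with equality exactly when $|x+\Delta|=|x|$. Now use (P2).

(ii) The function $\delta$ is $1$-Lipschitz, so it is at least $\delta(x)/2$ between $x$ and $x+\Delta$. By (P1) and (P4), $A$ varies on that segment by a factor $1+O(|\Delta|/\delta)$. The left side of~\eqref{eq:psi} is therefore $\frac12A(x)\Delta^2(1+O(|\Delta|/\delta))$. Since $\sigma\le s$, (P1) gives $A\le q\sigma^{q-2}$. Comparing with the right side, we get $\psi^2=\Delta^2(1+O(|\Delta|/\delta))$, and the first bound follows. The second holds because $\Delta^2/\delta\le\frac32\chi$ and $t\mapsto t^q$ is $\bar q$-H\"older on bounded sets.

(iii) If $|\Delta|>\delta/2$, then $R\le|\Delta|^{\bar q}\le(3\chi)^{\bar q}$. Otherwise use (ii).
\end{proof}

\begin{lemma}[Main Technical Lemma]\label{lem:main}
Let $|x|<\frac12$ and let $m\ge1$ be real. Let $\Delta$ be any random variable with $\E\Delta=0$ and $|x+\Delta|\le\frac12$, and put $\Sigma=\sqrt{\E\Delta^2}$. Then
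\begin{equation}\label{eq:main}
a\Sigma^q+b\,\E|\Delta|^q+m^\theta\,\E W(x+\Delta)=(m^\theta+\theta m^{\theta-1})W(x)+b\,\E R-\Loss,
\end{equation}
where
\begin{equation}\label{eq:loss}
\Loss\asymp m^\theta\left[s^{q-2}\Big(\Sigma-\frac s{\sqrt m}\Big)^2+\sigma^{q-2}\,\E\Big(\psi-\frac\sigma{\sqrt m}\Big)^2\right].
\end{equation}
\end{lemma}

\paragraph{Proof Sketch}
Equation~\eqref{eq:psi} splits the drop in potential into a charge for suspense and a charge for surprise. We optimize each against its reward. In the baseline this is just completing two squares.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
For $t\ge0$ let $\Lambda(t)=\theta+\frac q2t^2-t^q$. By the weighted AM--GM inequality, $\Lambda\ge0$, with equality only at $t=1$. Moreover $\Lambda''(1)=q(2-q)>0$ and $\Lambda(t)/t^2\to q/2$ as $t\to\infty$. Thus $\Lambda(t)\asymp(t-1)^2$, and
\[
\Loss:=m^{-q/2}\left[as^q\Lambda(\sqrt m\,\Sigma/s)+b\sigma^q\,\E\Lambda(\sqrt m\,\psi/\sigma)\right]
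\]
satisfies~\eqref{eq:loss}. Expanding $\Lambda$ gives
\[
\Loss=\theta m^{\theta-1}(as^q+b\sigma^q)+m^\theta\tfrac q2\left(as^{q-2}\Sigma^2+b\sigma^{q-2}\E\psi^2\right)-a\Sigma^q-b\,\E\psi^q.
\]
The first term is $\theta m^{\theta-1}W(x)$ by (P1). The second is $m^\theta(W(x)-\E W(x+\Delta))$ by~\eqref{eq:psi} and $\E\Delta=0$. Substituting $\psi^q=|\Delta|^q-R$ gives~\eqref{eq:main}.
\end{proof}

At $x=\pm\frac12$ we must have $\Delta=0$. There we set $\psi=R=\chi=\Loss=0$, and~\eqref{eq:main} remains true.

\section{Finite Case}

We state the rule and the results, then prove the upper and lower bounds.

\subsection{Results in Finite Case}

Define the \emph{twist rate}
\[
\lambda(x)=\frac{s(x)^2-\sigma(x)^2}{4x^2}\quad\text{for }|x|>x_*,\qquad \lambda(x)=0\quad\text{for }|x|\le x_*.
\]
By (P4), $\lambda\le C\delta$.

\begin{definition}[Plot-Twist Rule]
Keep a score $x$, initially $p-\frac12$. Suppose that $m>m_0$ rounds remain, counting the current one.
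\begin{itemize}
\item With probability $\lambda(x)/m$, the trailing player makes a long shot, and the score becomes $-x$.
\item Otherwise the players contest an even-odds point, and the score becomes
\[
x+d\pm\frac{\sigma(x)}{\sqrt m},\qquad\text{where } d=\frac{2x\lambda(x)}{m-\lambda(x)}.
\]
\end{itemize}
In the last $m_0$ rounds the score is frozen until a final decider, which Alice wins with probability $\frac12+x$.
\end{definition}

We choose the constant $m_0\ge1$ so that $\lambda\le m/2$ and $|d|+\sigma/\sqrt m\le\delta/2$ whenever $m>m_0$. This is possible since $\lambda,\sigma\le C\delta$. As $\delta(x)\le\frac12-|x|$, the score stays in $[-\frac12,\frac12]$. The drift $d$, a small penalty for a missed long shot, makes the score a martingale. Hence the score is the audience's lead $X_i$. The rule treats the two players symmetrically.

\begin{theorem}\label{thm:finite}
For all $n\ge1$ and $p\in[0,1]$:
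\begin{itemize}
\item \textbf{Upper bound.} Every competition has $U\le n^\theta W(p-\frac12)+C\varepsilon_n$.
\item \textbf{Optimal rule.} The plot-twist rule has $U\ge n^\theta W(p-\frac12)-C\varepsilon_n$.
\item \textbf{Baseline $q=1$.} The optimum is $\sqrt n\,W(p-\frac12)+O(1)$, with the following profile. Let $z_*$ be the positive solution of $z\varphi(z)=a(\Phi(z)-\frac12)$. For $z\ge z_*$, let $\rho$ solve
\[
z\rho'(z)=\frac{b(a+b\rho)-z^2\rho}{b(a\rho+b)},\qquad \rho(z_*)=1 .
\]
The lopsided region $x\ge x_*$ is parametrized by $z\ge z_*$ through
\[
x=\frac12\exp\Big(-\int_z^\infty\frac{a\rho(\zeta)}{a\rho(\zeta)+b}\,\frac{d\zeta}\zeta\Big),\qquad s=\frac{ax}z,\qquad\sigma=\rho s,\qquad W=as+b\sigma,
\]
and $x_*$ is the value of $x$ at $z_*$. In the close region $|x|\le x_*$,
\[
W=s=\sigma=\ell\,\varphi\big(\Phi^{-1}(\tfrac12+x/\ell)\big),\qquad \ell=\frac{x_*}{\Phi(z_*)-\frac12}.
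\]
\end{itemize}
\end{theorem}

In the baseline, $W(0)\le\frac12$ by~\eqref{eq:budget}. Also $W(0)\ge\varphi(0)$, because $\Sus\ge\Sur$ and the largest $\Sur$ at $p=\frac12$ is asymptotic to $\varphi(0)\sqrt n$~\cite{mz}. So $1\le\ell\le\sqrt{\pi/2}$, which gives the limits in Insight~1.

As an illustration, rough numerical integration puts the threshold $\frac12+x_*$ near $0.93$ for $a=0.5$ and near $0.82$ for $a=0.8$. In the latter case $W(0)\approx0.44$, while each of the two known designs earns about $0.40\sqrt n$. No proof uses these numbers.

\begin{corollary}\label{cor:ext}\leavevmode
\begin{itemize}
\item \textbf{General utility.} Let $u$ be concave and strictly increasing, with $u(0)=0$ and $u(tv)/u(t)\to v^{q/2}$ as $t\downarrow0$ for every $v>0$. The maximum of $\sum_i\E[a\,u(\Sigma_i^2)+b\,u(\Delta_i^2)]$ is
\[
n\,u(1/n)\big(W(p-\tfrac12)+o(1)\big).
\]
The asymptotically optimal competitions are the same as for $U$.
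\item \textbf{Time weights.} If round $i$ counts with weight $w_i\in[\underline w,1]$, where $\underline w>0$, the optimum is
\[
\Big(\sum_iw_i^{1/\theta}\Big)^{\theta}W(p-\tfrac12)+O(\varepsilon_n),
\]
with a constant that also depends on $\underline w$.
\end{itemize}
Here and below, ``maximum'' and ``optimum'' mean the supremum over competitions.
\end{corollary}

\subsection{General Analysis}

Take any competition and put $m_i=n-i+1$. Apply Lemma~\ref{lem:main} conditionally on $\F_{i-1}$, with $x=X_{i-1}$ and $m=m_i$. We attach the subscript $i$ to the resulting quantities. Since
\[
m^\theta+\theta m^{\theta-1}=(m+1)^\theta+O(m^{\theta-2})
\]
and $\theta-2<-1$, summing over rounds gives, for every $k\le n$,
\begin{equation}\label{eq:sum}
\sum_{i\le k}\E\big[a\Sigma_i^q+b|\Delta_i|^q\big]
=n^\theta W(X_0)-m_k^\theta\,\E W(X_k)+b\sum_{i\le k}\E R_i-\sum_{i\le k}\E\,\Loss_i+O(1).
\end{equation}

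\begin{claim}[Entropy Bound]\label{cla:entropy}
Every competition satisfies $\sum_i\E\chi_i^{\bar q}\le C\varepsilon_n$.
\end{claim}

\begin{proof}
Let $H(x)$ be the entropy, in nats, of a coin with bias $\frac12+x$. Then $H''=-1/\delta$. Since $\delta(x+t\Delta)\le\delta(x)+|\Delta|$ for $0\le t\le1$,
\[
H(x)+H'(x)\Delta-H(x+\Delta)=\Delta^2\int_0^1\frac{1-t}{\delta(x+t\Delta)}\,dt\ge\frac\chi2 .
\]
Take conditional expectations and sum to get $\sum_i\E\chi_i\le2\ln2$. Jensen's inequality finishes the proof.
\end{proof}

Now take $k=n$ in~\eqref{eq:sum}. Using $W(X_n)=0$, Claim~\ref{cla:psi}(iii) and Claim~\ref{cla:entropy}, we obtain
\begin{equation}\label{eq:upper}
U+\sum_i\E\,\Loss_i\le n^\theta W(X_0)+C\varepsilon_n .
\end{equation}
Losses are nonnegative, so this proves the upper bound in Theorem~\ref{thm:finite}.

\subsection{The Plot-Twist Rule}

The lower bound is trivial for $n\le m_0$. Otherwise consider a round with $m>m_0$ and $|x|<\frac12$. We bound the terms of~\eqref{eq:loss}, using $|d|\le C\delta/m$.

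\paragraph{Suspense} We have
\[
m\Sigma^2=4x^2\lambda+(1-\lambda/m)(md^2+\sigma^2)=s^2+O(\delta^2/m).
\]
Hence $|\Sigma-s/\sqrt m|\le Cs\,m^{-3/2}$, and the first term in the bracket is $O(m^{-3})$.

\paragraph{A twist} This has probability $\lambda/m$, and $\psi=0$ by Claim~\ref{cla:psi}(i). Its contribution to the second term is $\lambda\sigma^q/m^2=O(m^{-2})$. Also $R\ge0$.

\paragraph{An ordinary move} Here $|\Delta|\le\delta/2$ and $\Delta^2\le C\delta^2/m$. Claim~\ref{cla:psi}(ii) gives
\[
|\psi-\sigma/\sqrt m|\le|d|+C\Delta^2/\delta\le C\delta/m .
\]
The contribution to the second term is at most $C\sigma^{q-2}\delta^2/m^2=O(m^{-2})$. Also $R\ge-C\chi^{\bar q}$.

\medskip
Thus $\Loss\le Cm^{\theta-2}$, which is summable in $m$. Apply~\eqref{eq:sum} with $k=n-m_0$, use Claim~\ref{cla:entropy}, and discard the nonnegative utility of the last $m_0$ rounds. This gives $U\ge n^\theta W(X_0)-C\varepsilon_n$. The baseline formulas are derived at the end of Appendix~\ref{app}, which completes the proof of Theorem~\ref{thm:finite}.\qed

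\subsection{General Utilities and Time Weights}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
Put $u_n(v)=u(v/n)/u(1/n)$. These increasing functions converge pointwise to the continuous function $v^{q/2}$, so they converge uniformly on compact sets. For $v\ge M$, concavity gives $u_n(v)/v\le u_n(M)/M\to M^{-\theta}$. Consequently
\[
\eta_n:=\sup_{v\ge0}\frac{|u_n(v)-v^{q/2}|}{1+v}\longrightarrow0 .
\]
Apply this with $v=n\Sigma_i^2$ and $v=n\Delta_i^2$, and use~\eqref{eq:budget}. For every competition, the new objective divided by $n\,u(1/n)$ differs from $U/n^\theta$ by at most $\frac54\eta_n$. This proves the first part.

For time weights, put $T_i=1+\sum_{j>i}w_j^{1/\theta}$ and redefine $m_i=T_i/w_i^{1/\theta}\ge1$. Then
\[
w_im_i^\theta=T_i^\theta,\qquad w_i(m_i+1)^\theta=T_{i-1}^\theta,\qquad m_i\asymp n-i+1,
\]
with constants now depending on $\underline w$. Multiplying~\eqref{eq:main} by $w_i$ and summing gives the weighted form of~\eqref{eq:sum}, with $T_0^\theta$ and $T_k^\theta$ in place of $n^\theta$ and $m_k^\theta$. All error sums have the same bounds as before. For the lower bound, run the rule with these $m_i$ until a bounded number of rounds remain.
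\end{proof}

\section{Asymptotic Case}

We now show that the optimal belief curve is asymptotically unique. Let $(Y_\tau)_{\tau\ge0}$ start at $p-\frac12$ and have generator
\[
\mathcal Lf(x)=\tfrac12\sigma(x)^2f''(x)+\lambda(x)\big(f(-x)-f(x)+2xf'(x)\big).
\]
That is, $Y$ jumps to $-Y$ at rate $\lambda(Y)$. Between jumps it follows $dY=2Y\lambda(Y)\,d\tau+\sigma(Y)\,d\beta$, where $\beta$ is a Brownian motion.

By (P4), $\sigma$ and $\lambda$ are Lipschitz and vanish at $\pm\frac12$. The jumps can be obtained by thinning a Poisson process of finite rate. Solving between its points shows that the stochastic equation has a pathwise unique solution. Every solution of the martingale problem for $\mathcal L$ is a weak solution of this equation~\cite{kurtz}, so that martingale problem determines the law of $Y$.

Let $n\to\infty$, possibly along a subsequence, and consider competitions whose initial beliefs converge to $p\in(0,1)$. We call them \emph{asymptotically optimal} if $U/n^\theta\to W(p-\frac12)$. We call a pair $(S,S')$ \emph{achievable} if there are competitions with initial belief $p$, one for every $n$, such that $\liminf\Sus/n^\theta\ge S$ and $\liminf\Sur/n^\theta\ge S'$. We write $W_a$ when the dependence on $a$ matters.

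\begin{theorem}\label{thm:limit}
For every asymptotically optimal sequence of competitions, the following hold.
\begin{itemize}
\item \textbf{Belief curve.} The process $(X_{\lfloor nt\rfloor})_{0\le t<1}$ converges in law to $(Y_{-\ln(1-t)})_{0\le t<1}$ in the Skorokhod topology.
\item \textbf{Totals.} The pair $(\Sus,\Sur)/n^\theta$ converges to $(S_a,S_a')$, where
\[
S_a=\int_0^\infty e^{-\theta\tau}\,\E s(Y_\tau)^q\,d\tau,\qquad aS_a+bS'_a=W_a(p-\tfrac12).
\]
\end{itemize}
Moreover:
\begin{itemize}
\item \textbf{Frontier.} A pair $(S,S')$ is achievable if and only if $aS+(1-a)S'\le W_a(p-\frac12)$ for all $a\in(0,1)$. Each of these lines touches the achievable set at exactly one point, $(S_a,S'_a)$.
\item \textbf{Plot twists.} The expected number of jumps of $Y$ is positive and at most $p(1-p)/(4x_*^2)$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $t_0<1$. Sums run over $i\le t_0n$, and constants may depend on $t_0$, so that $m_i=n-i+1\asymp n$. Write $s_i=s(X_{i-1})$ and $\sigma_i=\sigma(X_{i-1})$.

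\emph{The targets are met.} By~\eqref{eq:upper}, the total expected loss is $o(n^\theta)$. Since $s^{q-2}$ and $\sigma^{q-2}$ are bounded below, \eqref{eq:loss} gives
\[
\sum_i\E\left[(\Sigma_i-s_i/\sqrt{m_i})^2+(\psi_i-\sigma_i/\sqrt{m_i})^2\right]\to0 .
\]
As $\sum_i1/m_i$ is bounded, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:targets}
\sum_i\E\left|\Sigma_i^2-s_i^2/m_i\right|+\sum_i\E\left|\psi_i^2-\sigma_i^2/m_i\right|\to0 .
\end{equation}
By~\eqref{eq:budget}, $\sum_i\E|\Delta_i|\le\sqrt n$. Hence also
\begin{equation}\label{eq:cubic}
\sum_i\E\,\psi_i^2|\Delta_i|\le o(1)+\frac Cn\sum_i\E|\Delta_i|\to0 .
\end{equation}

\emph{The generator.} Fix a smooth function $f$ on $[-\frac12,\frac12]$, and allow constants to depend on it. Put
\[
D(x,\Delta)=f(x+\Delta)-f(x)-f'(x)\Delta,\qquad j(x)=\int_0^1(1-t)f''(x-2tx)\,dt .
\]
Then $D(x,-2x)=4x^2j(x)$, so $\mathcal Lf=\frac12f''\sigma^2+j\,(s^2-\sigma^2)$. Consider
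\[
Q(x,\Delta)=D(x,\Delta)-\tfrac12f''(x)\psi^2-j(x)(\Delta^2-\psi^2).
\]
Fix $\epsilon>0$. On the compact set where $\delta(x)\ge\epsilon$, the function $Q$ is continuous. It is $o(\Delta^2)$ uniformly as $\Delta\to0$ by Claim~\ref{cla:psi}(ii), and it vanishes wherever $\psi$ does by Claim~\ref{cla:psi}(i). Compactness therefore gives
\[
|Q|\le\epsilon\Delta^2+C_\epsilon\psi^2|\Delta|\qquad\text{when }\delta(x)\ge\epsilon .
\]
When $\delta(x)<\epsilon$, we use instead $|D|\le C\Delta^2$ and $|\mathcal Lf|\le Cs^2\le C\epsilon$. Combining both cases with~\eqref{eq:budget}, \eqref{eq:targets} and~\eqref{eq:cubic}, and then letting $\epsilon\to0$, we obtain
\begin{equation}\label{eq:gen}
\sum_i\E\left|\E[f(X_i)-f(X_{i-1})\mid\F_{i-1}]-\mathcal Lf(X_{i-1})/m_i\right|\to0 .
\end{equation}

\emph{Convergence.} For stopping times $\kappa\le\kappa'\le t_0n$ with $\kappa'-\kappa\le\eta n+1$, \eqref{eq:targets} gives $\E(X_{\kappa'}-X_\kappa)^2\le C\eta+o(1)$. This is Aldous's tightness criterion for bounded processes~\cite{aldous}. By~\eqref{eq:gen}, the process
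\[
f(X_{\lfloor nt\rfloor})-\int_0^t\frac{\mathcal Lf(X_{\lfloor nr\rfloor})}{1-r}\,dr
\]
is within $o(1)$ in $L^1$ of a martingale, uniformly for $t\le t_0$. Since $\mathcal Lf$ is bounded and continuous, every limit point solves the martingale problem for $\mathcal L/(1-t)$; see~\cite[Section 4.8]{ek}. The time change $\tau=-\ln(1-t)$ identifies the limit as $Y$.

\emph{Totals.} By subadditivity of $v^{q/2}$, Jensen's inequality and~\eqref{eq:targets},
\[
n^{-\theta}\sum_i\E\left|\Sigma_i^q-s_i^qm_i^{-q/2}\right|\le\Big(\sum_i\E\left|\Sigma_i^2-s_i^2/m_i\right|\Big)^{q/2}\to0 .
\]
So the rounds up to $t_0n$ contribute $\int_0^{t_0}(1-t)^{-q/2}\,\E s(Y_{-\ln(1-t)})^q\,dt+o(1)$ to $\Sus/n^\theta$. By~\eqref{eq:budget} and Jensen's inequality, the later rounds contribute at most $(1-t_0+1/n)^\theta$. Letting $t_0\to1$ gives $\Sus/n^\theta\to S_a$. The limit of $\Sur/n^\theta$ follows from that of $U/n^\theta$.

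\emph{Frontier.} The achievable set is closed, by a diagonal argument. It is convex, because the first round can be spent on a lottery between two formats. It consists of the points dominated by its intersection with $[0,1]^2$. It is therefore determined by its support function in strictly positive directions. In direction $(a,1-a)$, this equals $W_a(p-\frac12)$, by Theorem~\ref{thm:finite} and the convergence of totals. A sequence achieving a point of the supporting line is asymptotically optimal, so that point is $(S_a,S'_a)$.

\emph{Plot twists.} The process $Y$ is a bounded martingale with $\E\int_0^\infty s(Y_\tau)^2\,d\tau\le p(1-p)$. It converges, and its limit is $\pm\frac12$ because $s>0$ in the interior. Since $|Y|$ is continuous, it spends positive time in $(x_*,\frac12)$, where $\lambda>0$. The expected number of jumps, $\E\int_0^\infty\lambda(Y_\tau)\,d\tau$, is thus positive. The upper bound follows from $\lambda\le s^2/(4x_*^2)$.
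\end{proof}

\begin{corollary}[Long Shots Are Necessary]
Fix $\eta>0$. Consider competitions with initial beliefs converging to $p\in(0,1)$, in which each possible outcome of each round has conditional probability at least $\eta$. Then $\limsup U/n^\theta<W(p-\frac12)$.
\end{corollary}

\begin{proof}
Otherwise a subsequence is asymptotically optimal. By~\eqref{eq:targets}, $\max_{i\le t_0n}\Sigma_i\to0$ in probability. Since $\eta\Delta_i^2\le\Sigma_i^2$, the limiting belief curve is continuous. But $Y$ jumps with positive probability.
\end{proof}

In particular, when every round has the same fixed odds, as in the certain case of~\cite{bonus}, no choice of points or bonuses is asymptotically optimal for an audience that values both goals.

\section{Conclusion and Discussion}

We have found the best two-player competition for an audience that values both suspense and surprise. It has two regimes:
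\begin{description}
\item[Close] the belief moves by small even-odds steps, and surprise equals suspense;
\item[Lopsided] the small steps continue, and the trailing player also has a long shot at exchanging positions with the leader.
\end{description}
In the baseline this design is optimal up to an additive constant, and every asymptotically optimal design has the same limit.

We do not determine the exact optimum for each finite $n$. Our designer, like the one in~\cite{efk}, can set the odds of a round, for example through handicaps. If the odds are fixed by the players' abilities, as in~\cite{bonus}, our upper bound still holds but need not be attained. Two natural next problems are competitions with three or more players, where a lead no longer has a single mirror image, and audiences that weight suspense and surprise differently over time, where the threshold may have to move.

\appendix
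\section{Proof of Lemma~\ref{lem:profile}}\label{app}

Properties (P1)--(P3) are preserved by the rescaling
\[
(W,s,\sigma)\mapsto\big(\gamma^qW(\cdot/\gamma),\ \gamma s(\cdot/\gamma),\ \gamma\sigma(\cdot/\gamma)\big),\qquad\gamma>0.
\]
We construct the functions on an interval $[0,x_\infty)$, rescale so that $x_\infty=\frac12$, and extend them evenly. Put $c=a(2-q)$ and $y=x^2/s^2$. The rescaling does not change the values of $y$. Note that $xK'=A-K$.

\paragraph{The close region}
Solve
\[
W''=-qW^{1-2/q},\qquad W(0)=1,\qquad W'(0)=0,
\]
and put $s=\sigma=W^{1/q}$. Then (P1) holds. Since $W''\le-q$, the function $W$ reaches zero at a finite point, and $A$ increases strictly to infinity as that point is approached. The function $K$ is the average of $A$ over $[0,x]$. So $K<A$ for $x>0$, and $K$ is strictly increasing.

At $x=0$ we have $aA<K$. If this persisted, then $xK'\le(b/a)K$ would keep $K$, and hence $A$, bounded. Let $x_*$ be the first point where $aA=K$. As $aA=qas^{q-2}$, (P2) holds before $x_*$. At $x_*$,
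\[
\frac{xA'}A=\Big(\frac2q-1\Big)\frac{x^2K}W=cy,\qquad\frac{xK'}K=\frac ba .
\]
The ratio $A/K$ has a nonnegative derivative where it first reaches $1/a$. Thus the value $y_*$ of $y$ at $x_*$ satisfies
\begin{equation}\label{eq:switch}
acy_*\ge b .
\end{equation}

\paragraph{The lopsided region}
We use $y\ge y_*$ as the parameter and write a dot for $y\,\frac d{dy}$. For $\rho>0$ put
\[
N=b+c\rho^{2-q},\qquad g=acy\rho^{2-q}-ab,\qquad L=\frac{g-b^2\rho^q}{2bN\rho^q}.
\]
Starting from $\rho=1$ and $x=x_*$ at $y=y_*$, solve
\begin{equation}\label{eq:ode}
\frac{\dot\rho}\rho=-L,\qquad\frac{\dot x}x=\frac{c\rho^{2-q}}{2N}.
\end{equation}
Define $s=x/\sqrt y$, $\sigma=\rho s$ and $W=s^q(a+b\rho^q)$. Then $\dot s/s=-b/(2N)$, and so
\[
\dot W=-qs^q\left[\frac{b(a+b\rho^q)}{2N}+b\rho^qL\right]=-qs^q\,\frac{g+ab}{2N}=-qas^qy\,\frac{\dot x}x .
\]
This says that $K=qas^{q-2}$. Differentiating again,
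\[
xK'=(q-2)K\,\frac{\dot s/s}{\dot x/x}=\frac baK\rho^{q-2}=qb\sigma^{q-2}>0 .
\]
Hence (P1) and (P3) hold. The values of $s$, $\sigma$, $W$, $K$ and $A$ agree on the two sides of $x_*$, so $W$ is $C^2$.

Next, we have
\begin{equation}\label{eq:gdot}
\dot g=(g+ab)\big(1-(2-q)L\big).
\end{equation}
By~\eqref{eq:switch}, $L\ge0$ at $y_*$. Wherever $L=0$, its numerator has dot-derivative $g+ab>0$. So $L>0$ for all $y>y_*$. It follows that $\rho$ is strictly decreasing, which gives $\sigma<s$ and completes (P2). It also follows that $g>0$, that is, $\rho^{2-q}>b/(cy)$. Therefore the solution exists for all $y\ge y_*$.

\paragraph{Behavior near the boundary}
First, $\rho\to0$ as $y\to\infty$. Otherwise $g$ and $L$ would tend to infinity, and~\eqref{eq:ode} would force $\rho\to0$ after all.

Second, $g\to0$. Fix $\epsilon>0$. Because $\rho\to0$, for all large $y$ the inequality $g\ge\epsilon$ implies $L\ge2/(2-q)$, and then $\dot g\le-ab$ by~\eqref{eq:gdot}. So eventually $g\le\epsilon$. We conclude that $\rho^{2-q}\asymp1/y$.

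Third, $L$ is bounded. Put $F=g\rho^{-q}=2bNL+b^2$, and note that $b\le N\le b+c$. Once $g$ is small enough,
\[
\rho^q\dot F=(g+ab)-L\big[(2-q)(g+ab)-qg\big]\le2ab-\tfrac12(2-q)abL .
\]
So $F$ decreases whenever it is large. Hence $F$ and $L$ are bounded.

By~\eqref{eq:ode}, $\dot x/x\asymp1/y$. Thus $x$ increases to a finite limit $x_\infty$, and $x_\infty-x\asymp1/y$. After rescaling to $x_\infty=\frac12$, we have in the lopsided region
\[
\delta\asymp\frac1y\asymp\rho^{2-q}\asymp\dot x,\qquad s^2=\frac{x^2}y\asymp\delta .
\]
Since $\dot s/s$ and $\dot\rho/\rho$ are bounded, (P4) follows there. In the closed region $|x|\le x_*$, the functions are smooth and positive, so (P4) is immediate. All three functions tend to zero at $\pm\frac12$. This proves the lemma.\qed

\paragraph{The baseline formulas}
Let $q=1$. In the close region $WW''=-1$. Its even positive solutions are given by $x=\ell(\Phi(z)-\frac12)$ and $W=\ell\varphi(z)$, with $\ell>0$, and they satisfy $W'=-z$. Hence
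\[
\frac AK=\frac{\Phi(z)-\frac12}{z\varphi(z)}=\sum_{k\ge0}\frac{z^{2k}}{(2k+1)!!},
\]
which increases from $1$ to infinity and equals $1/a$ exactly at $z_*$. In the lopsided region $K=a/s$, so $z=-W'=ax/s=a\sqrt y$. Substituting this into~\eqref{eq:ode} gives the equations in Theorem~\ref{thm:finite}.

\end{document}
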